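\documentclass[11pt]{article}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Pa}{\mathcal{P}}
\newcommand{\Ubar}{\overline{U}_{\B}(h)}
\newcommand{\prob}[1]{\mathbb{P}\left\{#1\right\}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Med}{Med}
\DeclareMathOperator{\sgn}{sgn}

\title{Robust estimation of $U$-statistics: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Joly and Lugosi showed that a median of decoupled $U$-statistics estimates the
mean of a degenerate kernel of finite variance at the rate known for bounded
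kernels. We give a short, self-contained proof of their theorem, with the same
estimator and the same constant. The median is controlled by the inequality
between the arithmetic and geometric means, and each decoupled statistic by
iterating the formula for the second moment of an average. Neither the Hoeffding
decomposition nor any exponential inequality is used. The same argument proves
their theorem for canonical kernels with a moment of order $1<p\le 2$ and extends
it to every order of degeneracy. We record a consequence for clustering.
\end{abstract}

\section{Introduction}
\label{sec:intro}

In problems such as ranking \citep{CLV08} and clustering \citep{Cle14}, the
quantity to be estimated is the mean of a function of several observations. Let
$X_1,\ldots,X_n$ be independent random variables with common law $P$ on a
measurable space $\X$, and let $h:\X^m\to\R$ be a symmetric integrable kernel. The
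classical estimator of $m_h=\E h(X_1,\ldots,X_m)$ is the $U$-statistic $U_n(h)$ of
\citet{Ho48}, which averages $h$ over all $m$-tuples of distinct observations.

Its accuracy depends on how degenerate the kernel is. Write $[k]=\{1,\ldots,k\}$.
For an integrable function $g$ of $k$ variables and $S\subseteq[k]$, let $g_S$ be
the function of $(x_j)_{j\in S}$ obtained by integrating out the other variables
with respect to $P$. For $1\le q\le m$, we call $h$ \emph{$P$-degenerate of order
$q-1$} if $h_{[q-1]}=m_h$ almost everywhere. By symmetry and Fubini's theorem, this
means that
\begin{equation}
\label{eq:deg}
(h-m_h)_S=0 \quad\text{almost everywhere, whenever } |S|<q~.
\end{equation}
The usual definition also asks that $h_{[q]}$ be non-constant, which we do not
need. Thus $q=1$ is no restriction. When $q=m$, the kernel $h-m_h$ is called
\emph{$P$-canonical}.

For a bounded kernel, \citet{Ho63} proved that, with probability at least
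$1-\delta$, the error of $U_n(h)$ is at most of order $(\log(2/\delta)/n)^{1/2}$.
In the canonical case \citet{AG93} improved this to
\[
|U_n(h)-m_h|\le c_1\|h\|_\infty\left(\frac{\log(c_2/\delta)}{n}\right)^{m/2},
\]
where $c_1$ and $c_2$ depend only on $m$. Such bounds fail under heavy tails. For
$m=1$ a remedy is the median-of-means estimator \citep{NY83,JVV86,AMS99}; see
\citet{LM19} for a survey. \citet{JL16} extended this estimator to kernels of any
order. Their main result (Theorem~1 there) gives the rate
$(\log(1/\delta)/n)^{q/2}$ under a finite variance. A companion result (Theorem~3
there) treats canonical kernels with a moment of order $1<p\le2$.

Their proof bounds the variance of a decoupled $U$-statistic through the Hoeffding
decomposition and a count of overlapping index tuples. Chebyshev's inequality turns
this into a bound on the probability of a large error. The proportion of statistics
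with a large error is then viewed as a second $U$-statistic, to which Hoeffding's
exponential inequality is applied, once for each tail. For $p<2$, the variance
computation is replaced by the randomization inequalities for canonical kernels
\citep[see][]{PG99}. Later work has studied related estimators built on disjoint or
random blocks \citep{LCB19,BNT23}, on contaminated samples \citep{LSC21}, and on
incomplete $U$-statistics \citep{HL26}. We are not aware of another proof of the
two theorems.

In this note we derive both from two lemmas of a few lines each. The idea for the
median is easiest to see in one variable.

\medskip\noindent{\bf Example.} \ 
Let $\widehat\mu_1,\ldots,\widehat\mu_V$ be independent estimators of $\mu$ with
mean squared error at most $v$, and let $\overline\mu$ be their median. At least
half of them are no closer to $\mu$ than $\overline\mu$ is, so
\[
\left(1+\frac{(\overline\mu-\mu)^2}{v}\right)^{V/2}
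\le\prod_{k=1}^V\left(1+\frac{(\widehat\mu_k-\mu)^2}{v}\right).
\]
The product has expectation at most $2^V$, and Markov's inequality gives
$\prob{|\overline\mu-\mu|>2\sqrt v}\le(4/5)^{V/2}$.

\medskip
For $m\ge2$ the estimators under the median are dependent, and one application of
the inequality between the arithmetic and geometric means takes care of this. Here
we borrow from \citet[Section~5]{Ho63} the device of averaging over partitions into
disjoint $m$-tuples. We apply it directly to the product above, so that indicator
variables, Hoeffding's lemma and the optimization of an exponential moment are not
needed. The moment of a single decoupled statistic is bounded by applying a
univariate inequality to one coordinate at a time. This kind of induction is also
classical; \citet{GLZ00} use it for decoupled $U$-statistics. The point here is to
iterate an \emph{uncentered} inequality. It produces the partial integrals in
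\eqref{eq:deg} themselves, so the kernel never has to be decomposed, and nothing in
the induction is special to $p=2$.

Section~\ref{sec:main} recalls the estimator. Section~\ref{sec:var} contains the
whole proof of the finite-variance theorem, and Section~\ref{sec:p} treats moments
of order $p$. Section~\ref{sec:clust} returns to clustering. The Appendix proves a
univariate inequality that is needed only in Section~\ref{sec:p}.

\section{Robust $U$-estimation through geometric means}
\label{sec:main}

A partition $\B=(B_1,\ldots,B_V)$ of $[n]$ is \emph{regular} if
$\big||B_i|-n/V\big|\le1$ for every $i$. Let
$P_B=|B|^{-1}\sum_{k\in B}\delta_{X_k}$ be the empirical measure of a block $B$, and
write $Qf=\int f\,dQ$ for a measure $Q$. Each $m$-element subset
$I=\{i_1<\cdots<i_m\}$ of $[V]$ defines a decoupled $U$-statistic
\[
U_I=(P_{B_{i_1}}\times\cdots\times P_{B_{i_m}})h
=\frac{1}{|B_{i_1}|\cdots|B_{i_m}|}
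\sum_{k_1\in B_{i_1},\ldots,k_m\in B_{i_m}}h(X_{k_1},\ldots,X_{k_m})~.
\]
The estimator of \citet{JL16} is
\[
\Ubar=\Med\{U_I: I\subseteq[V],\ |I|=m\}~.
\]
A median is any number such that at least half of the values are no larger and at
least half are no smaller. Everything below holds for any choice of it.

\subsection{Degenerate kernels with finite variance}
\label{sec:var}

\begin{theorem}
\label{thm:var}
Let $h:\X^m\to\R$ be symmetric and $P$-degenerate of order $q-1$, where
$1\le q\le m$, and suppose that $\sigma^2=\Var h(X_1,\ldots,X_m)<\infty$. Let
$\delta\in(0,1/2)$ satisfy $\ell:=\lceil\log(1/\delta)\rceil\le n/(64m)$, and let
$\B$ be a regular partition of $[n]$ into $V=32m\ell$ blocks. With probability at
least $1-\delta^3$,
\begin{equation}
\label{eq:var}
\left|\Ubar-m_h\right|\le K_m\,\sigma\left(\frac{\ell}{n}\right)^{q/2},
\qquad K_m=2^{\frac72m+1}m^{\frac m2}~.
\end{equation}
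\end{theorem}

This is Theorem~1 of \citet{JL16}, with $\delta^3$ in place of their $2\delta$. For
instance, $m=q=2$ gives the bound $512\,\sigma\ell/n$.

We state the two lemmas for an arbitrary exponent $p\ge1$, since the proofs are no
longer than for $p=2$. The first passes from a single $U_I$ to the median.

\begin{lemma}
\label{lem:median}
Let $V=mT$ for an integer $T$, and let $v>0$ be such that $\E|U_I-m_h|^p\le v$ for
all $I$. Then
\[
\prob{|\Ubar-m_h|^p>4v}\le(4/5)^{T/2}~.
\]
\end{lemma}

\begin{proof}
Put $Z_I=1+|U_I-m_h|^p/v$ and $Z=1+|\Ubar-m_h|^p/v$. All the $Z_I$ are at least $1$,
and at least half of them are at least $Z$. Hence their geometric mean $G$ is at
least $Z^{1/2}$.

For each partition $\pi$ of $[V]$ into $T$ sets of size $m$, consider the product
$\prod_{I\in\pi}Z_I$. Its factors involve disjoint blocks and are independent, so
its expectation is at most $2^T$. Every $I$ belongs to the same number of
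partitions, so the geometric mean of these products is $G^T$. As this is at most
their arithmetic mean,
\begin{equation}
\label{eq:amgm}
\E Z^{T/2}\le\E G^T\le2^T~.
\end{equation}
By Markov's inequality, $\prob{Z>5}\le 2^T5^{-T/2}$.
\end{proof}

The second lemma passes from one variable to $m$ variables. We write
$M_p=\|h-m_h\|_p$, where norms are taken with respect to powers of $P$.

\begin{lemma}
\label{lem:block}
Let $\varepsilon>0$ and suppose that every block $B\in\B$ satisfies
\begin{equation}
\label{eq:one}
\E|P_Bf|^p\le|Pf|^p+\varepsilon P|f|^p\qquad\text{for all } f\in L^p(P)~.
\end{equation}
If $h$ is $P$-degenerate of order $q-1$ and $M_p<\infty$, then for every $I$,
\[
\E|U_I-m_h|^p\le M_p^p\sum_{s=q}^m\binom ms\varepsilon^s~.
\]
\end{lemma}

\begin{proof}
Let $P_1,\ldots,P_m$ be the empirical measures of the blocks indexed by $I$. We
claim that for $k\le m$ and every $g\in L^p(P^k)$,
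\begin{equation}
\label{eq:many}
\E\left|(P_1\times\cdots\times P_k)g\right|^p
\le\sum_{S\subseteq[k]}\varepsilon^{|S|}\|g_S\|_p^p~.
\end{equation}
For $k=1$ this is \eqref{eq:one}. For $k>1$, put $Q=P_1\times\cdots\times P_{k-1}$,
condition on the first $k-1$ blocks, and apply \eqref{eq:one} to
$f(x)=Qg(\cdot,x)$, which is almost surely in $L^p(P)$ by Fubini's theorem. This
gives
\[
\E|(Q\times P_k)g|^p\le\E|Qg_{[k-1]}|^p+\varepsilon\int\E|Qg(\cdot,x)|^p\,dP(x)~.
\]
By induction, the first term is at most the part of the sum in \eqref{eq:many} with
$k\notin S$, and the second is at most the part with $k\in S$. This proves the
claim.

Now take $k=m$ and $g=h-m_h$. The terms with $|S|<q$ vanish by \eqref{eq:deg}, and
in the others $\|g_S\|_p\le M_p$ by Jensen's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:var}]
We may assume $\sigma>0$. Put $b=n/(64m\ell)\ge1$. Each block has at least
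$n/V-1=2b-1\ge b$ elements. Since $\E(P_Bf)^2=(Pf)^2+\Var f(X_1)/|B|$, condition
\eqref{eq:one} holds with $p=2$ and $\varepsilon=1/b$. By Lemma~\ref{lem:block}, we
may use Lemma~\ref{lem:median} with $v=2^m\sigma^2b^{-q}$ and $T=32\ell$. Thus,
outside an event of probability at most $(4/5)^{16\ell}\le e^{-3\ell}\le\delta^3$,
\[
|\Ubar-m_h|\le2\sqrt v
=2^{\frac m2+1}(64m)^{q/2}\sigma\left(\frac\ell n\right)^{q/2}
\le K_m\,\sigma\left(\frac\ell n\right)^{q/2}.\qedhere
\]
\end{proof}

The proof also controls the exceptional event. By \eqref{eq:amgm}, the right-hand
side of \eqref{eq:var} bounds the $L^{32\ell}$ norm of $\Ubar-m_h$, although the
kernel may have no moment beyond the second.

\subsection{Degenerate kernels with a moment of order $1<p\le2$}
\label{sec:p}

When the variance is infinite, only the univariate input \eqref{eq:one} changes.

\begin{theorem}
\label{thm:p}
Let $h:\X^m\to\R$ be symmetric and $P$-degenerate of order $q-1$, where
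$1\le q\le m$, and suppose that $M_p<\infty$ for some $1<p\le2$. Let $\delta$,
$\ell$ and $\B$ be as in Theorem~\ref{thm:var}. With probability at least
$1-\delta^3$,
\[
\left|\Ubar-m_h\right|\le K_m'\,M_p\left(\frac{\ell}{n}\right)^{q(p-1)/p},
\qquad K_m'=2^{4m+1}m^{\frac m2}~.
\]
\end{theorem}

\begin{proof}
We may assume $M_p>0$. With $b=n/(64m\ell)\ge1$ as before,
Proposition~\ref{prop:vbe} in the Appendix gives \eqref{eq:one} with
$\varepsilon=4b^{1-p}$. By Lemma~\ref{lem:block}, we may use
Lemma~\ref{lem:median} with $v=CM_p^pb^{-q(p-1)}$, where
$C=\sum_{s=q}^m\binom ms4^s$. So, with probability at least $1-\delta^3$,
\[
|\Ubar-m_h|^p\le4C(64m)^{q(p-1)}M_p^p\left(\frac\ell n\right)^{q(p-1)}.
\]
It remains to check that $4C(64m)^{q(p-1)}\le(K_m')^p$. The logarithms of both
sides are affine in $p$, so it suffices to consider the endpoints. At $p=1$ we have
$4C\le4\cdot5^m\le K_m'$. At $p=2$, the bound
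$C\le4^m\sum_{j=0}^{m-q}\binom mj\le4^m(m+1)^{m-q}$ gives
$4C(64m)^q\le4(256m)^m=(K_m')^2$.
\end{proof}

The case $q=m$ gives Theorem~3 of \citet{JL16} with its constant, and the cases
$q<m$ show that the kernel need not be canonical. For ordinary $U$-statistics,
moment bounds of the corresponding order $n^{-q(p-1)}$ are known for every $q$; see,
for example, \citet{Gi24}.

\section{Cluster analysis under a $p$-th moment condition}
\label{sec:clust}

In the framework of \citet{Cle14}, one is given a symmetric dissimilarity
$D:\X^2\to[0,\infty)$. For a partition $\Pa$ of $\X$ into finitely many measurable
cells, let $h_{\Pa}(x,x')$ equal $D(x,x')$ if $x$ and $x'$ lie in the same cell, and
$0$ otherwise. The risk of $\Pa$ is $W(\Pa)=\E h_{\Pa}(X_1,X_2)$. Given a class
$\Pi$ of $N$ such partitions, let $\widehat\Pa$ minimize
$\overline U_{\B}(h_{\Pa})$ over $\Pi$.

\citet{JL16} bound the excess risk of $\widehat\Pa$ when $D$ is square integrable,
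and remark that a moment of order $p>1$ is enough. The kernels
$h_{\Pa}-W(\Pa)$ are in general not canonical, so this remark calls for the case
$q=1$ of Theorem~\ref{thm:p}.

\begin{cor}
Let $1<p\le2$ and $\|D\|_p<\infty$. Let $\delta\in(0,1/2)$ satisfy
$\ell:=\lceil\log(N/\delta)\rceil\le n/128$, and let $\B$ be a regular partition of
$[n]$ into $64\ell$ blocks. With probability at least $1-\delta$,
\[
W(\widehat\Pa)-\min_{\Pa\in\Pi}W(\Pa)
\le2^{12}\,\|D\|_p\left(\frac\ell n\right)^{(p-1)/p}.
\]
\end{cor}

\begin{proof}
The excess risk is at most
$2\max_{\Pa\in\Pi}|\overline U_{\B}(h_{\Pa})-W(\Pa)|$. Apply Theorem~\ref{thm:p} to
each $h_{\Pa}$ with $m=2$, $q=1$ and $\delta/N$ in place of $\delta$. Since
$M_p\le2\|D\|_p$ and $K_2'=2^{10}$, a union bound finishes the proof.
\end{proof}

\section{Appendix}

\subsection{Moments of an empirical mean}

The following is an uncentered form of the inequality of \citet{vBE65}. We include
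the standard smoothness argument for completeness.

\begin{prop}
\label{prop:vbe}
Let $1<p\le2$, and let $Y_1,\ldots,Y_r$ be i.i.d.\ with mean $\mu$ and
$\E|Y_1|^p<\infty$. Then
\[
\E\left|\frac1r\sum_{i=1}^rY_i\right|^p\le|\mu|^p+4r^{1-p}\,\E|Y_1|^p~.
\]
\end{prop}

\begin{proof}
The function $\varphi(t)=\sgn(t)|t|^{p-1}$ satisfies
$|\varphi(u)-\varphi(w)|\le2^{2-p}|u-w|^{p-1}$. This follows from the subadditivity
of $t\mapsto t^{p-1}$ on $[0,\infty)$ when $uw\ge0$, and from its concavity when
$uw<0$. Hence, for real $a$ and $y$,
\[
|a+y|^p=|a|^p+p\int_0^1\varphi(a+ty)\,y\,dt
\le|a|^p+p\,\varphi(a)\,y+2^{2-p}|y|^p~.
\]
Put $A_k=\mu+r^{-1}\sum_{i\le k}(Y_i-\mu)$, and take $a=A_{k-1}$ and
$y=(Y_k-\mu)/r$. The linear term has mean zero by independence, and
$\E|Y_k-\mu|^p\le2^p\,\E|Y_1|^p$. Therefore
$\E|A_k|^p\le\E|A_{k-1}|^p+4r^{-p}\,\E|Y_1|^p$. Summing over $k=1,\ldots,r$ gives
the result.
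\end{proof}

\end{document}
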